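\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Supp}{Supp}
\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large On the fast rotation limit of the non-homogeneous\\ incompressible MHD system\\ for arbitrary bounded density profiles}}
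\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize We study the low Rossby number limit of the $2$-D density-dependent incompressible MHD equations, for ill-prepared data. For a non-constant reference density, the theorem of Cobb and Fanelli requires a $C^2$ profile with a negligible set of critical points. We prove a limit theorem for every bounded measurable profile, and for every amplitude of the density variations between the Rossby number and $1$. The convective term reduces to a Lagrange multiplier outside a set of plateaus determined by the profile. In particular, the linear limit equation holds as soon as no level set of the profile carries a non-zero $H^1$ function. In the absence of vacuum, we also identify the limit on the open plateaus where the density is largest or smallest, by means of a parabolic inequality of Bourgain-Brezis type. For two fluids separated by any interface of measure zero, this gives strong convergence of the velocities, up to an explicit inertial oscillation on the torus. Finally, for a generic profile of H\"older regularity less than $2$, the limit velocity vanishes and the magnetic field solves a closed equation.}

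\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 76U05, 76W05, 42B20 (secondary).}

\paragraph*{Keywords:}{\small incompressible MHD; Coriolis force; low Rossby number; rough density; density patches; compensated compactness; Bourgain-Brezis inequality.}

\section{Introduction}

The subject of this paper is the limit $\eps\to0^+$ in the system
\begin{equation}\label{MHD}
\begin{cases}
\partial_t\rho+\div(\rho u)=0\\[.5ex]
\partial_t(\rho u)+\div(\rho u\otimes u)+\dfrac1\eps\nabla\pi+\dfrac1\eps\rho u^\perp=\div\big(\nu(\rho)\nabla u\big)+\div(b\otimes b)-\dfrac12\nabla|b|^2\\[1ex]
\partial_tb+\div(u\otimes b-b\otimes u)=\nabla^\perp\big(\mu(\rho)\curl b\big)\\[.5ex]
\div u=\div b=0,
\end{cases}
\end{equation}
posed in $\Omega=\R^2$ or in $\Omega=\T^2=(\R/2\pi\mathbb Z)^2$. It governs the density $\rho\geq0$, the velocity $u$, the pressure $\pi$ and the magnetic field $b$ of a rotating conducting fluid with Rossby number $\eps$. We write $u^\perp=(-u_2,u_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl u=\partial_1u_2-\partial_2u_1$. Our aim is to take the limit without any regularity or non-degeneracy assumption on the density profile.

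\subsection{General physical remarks}

The curl of the Coriolis force is $\eps^{-1}u\cdot\nabla\rho$. Fast rotation therefore makes the mean flow follow the level lines of the density, while transversal motions turn into Rossby waves. This picture presupposes that there are level lines. Yet the simplest non-homogeneous configurations, such as two immiscible fluids or a localised anomaly in a uniform medium, have jumps or flat regions. At a jump, the restoring force is singular. In a flat region it is absent, but the intrusion of a volume $O(\eps)$ of foreign fluid is enough to produce a force of order one.

\subsection{Previous mathematical results on fast rotating fluids}

The theory for fluids of constant density is presented in \cite{CDGG}. Incompressible fluids of variable density were first treated by Fanelli and Gallagher \cite{FG}, for $b=0$ and constant viscosity. They used a compensated compactness method which originates in the works of Lions and Masmoudi \cite{LM} and of Gallagher and Saint-Raymond \cite{GSR}. Cobb and Fanelli \cite{CF} extended the analysis to system \eqref{MHD}, for initial densities $\rho_0+O(\eps)$, in two regimes. If $\rho_0=1$, the limit is a non-linear system of MHD type. If instead
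\begin{equation}\label{old}
\rho_0\in C^2\cap W^{2,\infty}\qquad\text{and}\qquad\lim_{\delta\to0^+}\meas\big\{x\in K\ \big|\ |\nabla\rho_0(x)|\leq\delta\big\}=0\quad\text{for all compact }K,
\end{equation}
the convective term only contributes a Lagrange multiplier, and one obtains a linear equation for the limit velocity and density fluctuation. Both parts of \eqref{old} enter that proof: two derivatives of $\rho_0$ appear in commutator estimates, and the velocity is decomposed in the frame $(\nabla\rho_0,\nabla^\perp\rho_0)$.

Since then, Sbaiz \cite{Sb} has studied inviscid fluids close to a constant density, and Bravin and Fanelli \cite{BF} have adapted the planar analysis to thin three-dimensional domains. We know of no published result on this limit for discontinuous reference densities, even when $b=0$.

\subsection{Overview of the main results of the paper}

We consider initial densities $1+\kappa_\eps a_0+O(\eps)$, with an arbitrary profile $a_0\in L^\infty$ and an arbitrary amplitude $\eps\ll\kappa_\eps\leq1$.

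Theorem \ref{thA} gives the limit equations in this generality. The convective term is a Lagrange multiplier, except on a set $P$ of \emph{plateaus} of $a_0$. This set is negligible under \eqref{old}, and under much weaker conditions too. The proof does not regularise the solutions. A Plancherel argument in the time variable, modelled on those of Tartar \cite{T} and G\'erard \cite{Ge}, reduces the problem to a cancellation for a single Rossby mode of class $H^1$. We then obtain that cancellation without differentiating $a_0$.

Theorem \ref{thB} deals with open plateaus on which $a_0$ is extremal. There the density fluctuation is bounded in $L^1_{\rm loc}$, but this does not bound the Coriolis force, because $H^1\not\subset L^\infty$. We control the current $j$ of foreign fluid by a time-dependent analogue of the planar inequality
\[
\|j\|_{H^{-1}}\leq C\big(\|j\|_{L^1}+\|\div j\|_{H^{-2}}\big)
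\]
of Bourgain and Brezis \cite{BB}. Strong convergence for two-fluid flows follows (Corollary \ref{corB}). Lastly, Theorem \ref{thC} determines the limit of $(\rho,u,b)$ completely for generic rough profiles.

Two questions are not settled here. We do not identify the limit of the convective term on plateaus other than those of Theorem \ref{thB}. Also, as in \cite{FG,CF}, we do not obtain a separate equation for the limit density fluctuation, so that the limit system is in general not closed.

\medbreak
The statements are given in Section \ref{s:res} and the uniform bounds in Section \ref{s:ub}. Sections \ref{s:conv} and \ref{s:plat} prove Theorems \ref{thA} and \ref{thB}, and Section \ref{s:strong} proves the remaining results. The appendix contains the estimate of Bourgain-Brezis type.

\subsubsection*{Notation and conventions}

We abbreviate $L^p([0,T];X)$ to $L^p_T(X)$, and $(f_\eps)\subset X$ means that the family is bounded in $X$. The parameter $\eps$ is always taken small enough. For complex vectors, $v\cdot w=v_1w_1+v_2w_2$ is bilinear. The open ball of centre $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. Infima and suprema of measurable functions are essential ones.

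\section{Main assumptions and results}\label{s:res}

As in \cite{CF}, the coefficients $\nu$ and $\mu$ are continuous on $\R_+$, with $\nu\geq\nu_*>0$ and $\mu\geq\mu_*>0$.

\subsection{Initial data}\label{ss:data}

The initial densities are
\[
\rho_{0,\eps}=1+\kappa_\eps\,a_0+\eps\,r_{0,\eps}\geq0,\qquad\text{with}\qquad a_0\in L^\infty(\Omega),\qquad(r_{0,\eps})\subset L^2\cap L^\infty,
\]
where the amplitudes $\kappa_\eps\in\,]0,1]$ satisfy
\[
\kappa_\eps\longrightarrow\kappa\in[0,1]\qquad\text{and}\qquad\lambda_\eps:=\eps/\kappa_\eps\longrightarrow0 .
\]
We set $\rho_0=1+\kappa a_0$. The data of \cite{CF} correspond to $\kappa_\eps=1$ and $a_0=\rho_0-1$. Vacuum is allowed. On $\T^2$ we suppose that $\rho_0\not\equiv0$, and on $\R^2$ that
\begin{equation}\label{vac}
\sup_\eps\,\meas\{\rho_{0,\eps}<\delta_0\}<+\infty\qquad\text{for some }\delta_0>0 .
\end{equation}
Each of the two integrability conditions used in \cite{CF} implies \eqref{vac}.

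The initial momenta $m_{0,\eps}$ vanish where $\rho_{0,\eps}$ does, and $(|m_{0,\eps}|^2/\rho_{0,\eps})\subset L^1$. The initial magnetic fields are divergence-free, and $(b_{0,\eps})\subset L^2$. After an extraction, we may and do assume that
\[
(r_{0,\eps},m_{0,\eps},b_{0,\eps})\rightharpoonup(r_0,m_0,b_0)\qquad\text{in }L^2 .
\]

\subsection{Finite energy weak solutions}\label{ss:weak}

\begin{defi}
A \emph{finite energy weak solution} of \eqref{MHD} is a triplet $(\rho_\eps,u_\eps,b_\eps)$ with the following properties:
\begin{enumerate}[(i)]
\item $\rho_\eps\in L^\infty(\R_+\times\Omega)\cap C^0(\R_+;L^1_{\rm loc})$ and $u_\eps,b_\eps\in L^2_{\rm loc}(\R_+;H^1)$;
\item the equations hold in the weak sense, with initial values $(\rho_{0,\eps},m_{0,\eps},b_{0,\eps})$ for $(\rho_\eps,\rho_\eps u_\eps,b_\eps)$, the momentum equation being tested against divergence-free fields;
\item for almost every $t>0$,
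\[
\int_\Omega\big(\rho_\eps|u_\eps|^2+|b_\eps|^2\big)(t)+\int_0^t\!\!\int_\Omega\big(\nu_*|\nabla u_\eps|^2+\mu_*|\nabla b_\eps|^2\big)\leq\int_\Omega\Big(\frac{|m_{0,\eps}|^2}{\rho_{0,\eps}}+|b_{0,\eps}|^2\Big).
\]
\end{enumerate}
\end{defi}

For existence we refer to \cite{L,GL} and to the discussion in \cite{CF}. Like those of \cite{CF}, our results apply to any given family of solutions.

We shall use the following facts from the theory of DiPerna and Lions \cite{DL} (see also \cite{A}). A divergence-free field $v\in L^2_{\rm loc}(\R_+;H^1)$ has a measure-preserving flow, almost all of whose trajectories are absolutely continuous solutions of $\dot x=v(t,x)$. For a bounded initial datum, the equation $\partial_tf+\div(fv)=0$ has exactly one bounded solution, and this solution is constant along the trajectories. In particular, $f^2$ is a solution whenever $f$ is.

\subsection{Statement of the results}

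For $X\in H^1(\Omega;\R^2)$ we define the distribution $X\cdot\nabla a_0:=\div(a_0X)-a_0\div X$.

\begin{defi}\label{d:geo}
The spaces of \emph{tangent fields} and of \emph{normal forces} are
\[
\mc T=\big\{X\in H^1(\Omega;\R^2)\ \big|\ X\cdot\nabla a_0=0\big\},\qquad
\mc N=\text{closure in $H^{-1}$ of }\big\{\Gamma\,\nabla a_0\ \big|\ \Gamma\in\mc D(\Omega)\big\}.
\]
A function $f\in H^1(\Omega)$ is \emph{carried by a level set} if, for some $c\in\R$, it vanishes almost everywhere on $\{a_0\neq c\}$. The \emph{plateau set} $P$ is the essential union of the sets $\{f\neq0\}$ over all such $f$: it is a countable union of these sets which contains each of them up to a null set.
\end{defi}

Since $\langle\Gamma\nabla a_0,X\rangle=\langle X\cdot\nabla a_0,\Gamma\rangle$, the Hahn-Banach theorem shows that $\mc N$ is the annihilator of $\mc T$.

From now on, $(\rho_\eps,u_\eps,b_\eps)_\eps$ is a family of finite energy weak solutions with data as in Subsection \ref{ss:data}. We put
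\[
a_\eps=\frac{\rho_\eps-1}{\kappa_\eps},\qquad\sigma_\eps=\frac{\rho_\eps-1-\kappa_\eps a_0}{\eps}=\frac{a_\eps-a_0}{\lambda_\eps},\qquad\omega_\eps=\curl u_\eps .
\]

\begin{thm}\label{thA}
Let $a_0\in L^\infty(\Omega)$ be arbitrary. There exist $\sigma$, $u$, $b$, $Z$ and a subsequence along which, for every $T>0$:
\begin{enumerate}[(1)]
\item $a_\eps\to a_0$ and $\rho_\eps\to\rho_0$ in $L^\infty_T(L^q_{\rm loc})$ for all $q<+\infty$, and $\sigma_\eps\stackrel*\rightharpoonup\sigma$ in $L^\infty_T(H^{-2})$;
\item $u_\eps\rightharpoonup u$ in $L^2_T(H^1)$, and $\sqrt{\rho_\eps}\,u_\eps\stackrel*\rightharpoonup\sqrt{\rho_0}\,u$ in $L^\infty_T(L^2)$;
\item $b_\eps\stackrel*\rightharpoonup b$ in $L^\infty_T(L^2)\cap L^2_T(H^1)$, and $b_\eps\to b$ in $L^2_T(H^\theta_{\rm loc})$ for all $\theta<1$;
\item $\rho_\eps\,\omega_\eps u_\eps^\perp\rightharpoonup Z$ in $L^{8/7}_T(L^{4/3})$.
\end{enumerate}
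Furthermore, there is a normal force $F\in L^{8/7}_{\rm loc}(\R_+;\mc N)$ such that
\begin{equation}\label{lim}
\begin{cases}
\partial_t\big(\curl(\rho_0u)-\sigma\big)-\curl\div\big(\nu(\rho_0)\nabla u+b\otimes b\big)+\curl\big(F+\one_PZ\big)=0\\[.5ex]
\partial_tb+\div(u\otimes b-b\otimes u)=\nabla^\perp\big(\mu(\rho_0)\curl b\big)\\[.5ex]
\div(a_0u)=\div u=\div b=0,
\end{cases}
\end{equation}
with $\big(\curl(\rho_0u)-\sigma\big)_{|t=0}=\curl m_0-r_0$ and $b_{|t=0}=b_0$. In particular, if no level set of $a_0$ carries a non-zero $H^1$ function, then the term $\one_PZ$ is absent.
\end{thm}

\begin{rmk}
The last hypothesis holds whenever all the level sets of $a_0$ are negligible. It also holds if $a_0=\varphi(x_2)$, with $\varphi$ bounded and not almost everywhere constant on any interval, because $H^1$ functions are continuous on almost every vertical line. This includes profiles which are discontinuous everywhere, and smooth profiles whose critical set has positive measure.
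\end{rmk}

\begin{rmk}
The force $F$ is the Lagrange multiplier of the constraint $\div(a_0u)=0$. In \cite{CF} this multiplier is written $\rho_0\nabla\Gamma$, and it is constructed, modulo gradients, as a limit of multiples of $\nabla\rho_0$. The space $\mc N$ retains the latter description, which makes sense for any bounded profile.

Suppose that $\kappa_\eps=1$ and that \eqref{old} holds. Then $P$ is negligible, since $\nabla\rho_0=0$ almost everywhere on each level set. By \eqref{defF} below, $F$ is the limit of $\div\big(\rho_0(u_\eps\otimes u_\eps-\frac12|u_\eps|^2\,{\rm Id})\big)$, which is bounded in $L^1_T(L^{4/3})$. As $F\in L^1_T(H^{-1})$, it follows that $F\in L^1_T(L^{4/3})$. Testing against $\zeta\nabla^\perp\rho_0\in\mc T$, with $\zeta\in\mc D(\Omega)$, gives $F=-\Gamma\nabla\rho_0$ almost everywhere, for some function $\Gamma$. Off the critical set, $\Gamma$ is locally integrable and $\curl F=\curl(\rho_0\nabla\Gamma)$. In this sense \eqref{lim} is the limit system of \cite{CF}. We make no claim on $\Gamma$ itself at the critical points.
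\end{rmk}

On a plateau the convective term survives. The next statement identifies it.

\begin{thm}\label{thB}
Assume that $\inf\rho_0>0$. Let $O\subset\Omega$ be an open set on which $a_0=\inf a_0$ almost everywhere, or on which $a_0=\sup a_0$ almost everywhere. Then, along the subsequence of Theorem \ref{thA} and for all $T>0$,
\[
\omega_\eps\longrightarrow\omega:=\curl u\quad\text{in }L^2_T\big(H^{-1}_{\rm loc}(O)\big),\qquad\text{and}\qquad Z=\rho_0\,\omega\,u^\perp\quad\text{in }\R_+\times O .
\]
\end{thm}

This applies, for instance, outside the support of a non-negative anomaly, and on both sides of a monotone front joining two constant states. For $a_0=0$ one has $P=\Omega$ and $\mc N=\{0\}$, and the first equation in \eqref{lim} is the curl of the quasi-homogeneous momentum equation of \cite{CF}.

On the torus, the mean momentum performs an undamped inertial oscillation, which has to be removed before one can speak of strong convergence. Let $U_\eps=0$ if $\Omega=\R^2$. If $\Omega=\T^2$, let $U_\eps(t)\in\R^2$ be defined by
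\[
\eps\,U_\eps'+U_\eps^\perp=0,\qquad U_\eps(0)=\int_\Omega m_{0,\eps}\Big/\int_\Omega\rho_{0,\eps} .
\]

\begin{cor}\label{corB}
Let $\Omega_1\subset\Omega$ be open, with $\meas\partial\Omega_1=0$. Assume that $a_0$ is constant on $\Omega_1$ and on $\Omega\setminus\Omega_1$, and that $\inf\rho_0>0$. Then, along the subsequence of Theorem \ref{thA}, $u_\eps-U_\eps\to u$ strongly in $L^2_T(L^2_{\rm loc})$ for all $T>0$. Moreover, in \eqref{lim} one has $\curl(F+\one_PZ)=\curl\div(\rho_0u\otimes u)$.
\end{cor}

For $\theta\geq0$, let $\mc B^\theta$ be the closure, in the space of bounded H\"older functions $C^\theta_b(\Omega)$, of the space $C^\infty_b(\Omega)$ of smooth functions which are bounded together with all their derivatives.

\begin{thm}\label{thC}
\begin{enumerate}[(1)]
\item If $\mc T=\{0\}$, then the whole family $(\rho_\eps,u_\eps,b_\eps)$ converges, in the sense of Theorem \ref{thA}, to $(\rho_0,0,b)$, where $b$ is the unique finite energy solution of
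\[
\partial_tb=\nabla^\perp\big(\mu(\rho_0)\curl b\big),\qquad\div b=0,\qquad b_{|t=0}=b_0 .
\]
\item If $X=0$ is the only $H^1$ field such that $X\cdot\nabla a_0\in L^2$, then in addition $u_\eps-U_\eps\to0$ strongly in $L^2_T(L^2_{\rm loc})$ for all $T>0$.
\item The hypothesis of (1) holds for all $a_0$ in a dense $G_\delta$ subset of $\mc B^\theta$ if $0\leq\theta<2$. So does the hypothesis of (2) if $0\leq\theta<1$.
\end{enumerate}
\end{thm}

Both ranges in (3) are optimal. A non-constant $C^2$ profile has the tangent fields $\zeta\nabla^\perp a_0$, and a Lipschitz profile satisfies $X\cdot\nabla a_0\in L^2$ for every $X\in H^1$.

\section{Uniform bounds and convergence properties}\label{s:ub}

This section follows \cite{FG,CF}, with the changes required by our weaker assumptions. We fix $T>0$; a diagonal extraction gives one subsequence for all $T$.

\subsection{Uniform bounds}

The function $a_\eps$ is transported by $u_\eps$, so $(a_\eps)$ and $(\rho_\eps)$ are bounded in $L^\infty(\R_+\times\Omega)$. By the energy inequality,
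\[
(\sqrt{\rho_\eps}u_\eps),\ (b_\eps)\subset L^\infty_T(L^2),\qquad(\nabla u_\eps),\ (\nabla b_\eps)\subset L^2_T(L^2).
\]
On $\R^2$, the measure of $\{\rho_\eps(t)<\delta_0\}$ does not depend on $t$. Hence \eqref{vac} gives
\[
\|u_\eps\|_{L^2}^2\leq C+C\|u_\eps\|_{L^4}^2\leq C+C\|u_\eps\|_{L^2}\|\nabla u_\eps\|_{L^2},
\]
and so $(u_\eps)\subset L^2_T(H^1)$. On $\T^2$ the same conclusion follows from the Poincar\'e-Wirtinger inequality, because the total mass is bounded from below.

Interpolating between $L^\infty_T(L^2)$ and $L^2_T(L^6)$, we get $(\sqrt{\rho_\eps}u_\eps)\subset L^{8/3}_T(L^4)$. We also have $(b_\eps)\subset L^4_T(L^4)$. Therefore, with $G_\eps:=\nu(\rho_\eps)\nabla u_\eps+b_\eps\otimes b_\eps-\rho_\eps u_\eps\otimes u_\eps$,
\begin{equation}\label{ub}
(\rho_\eps u_\eps\otimes u_\eps),\ (G_\eps)\subset L^{4/3}_T(L^2),\qquad(\rho_\eps\omega_\eps u_\eps^\perp)\subset L^{8/7}_T(L^{4/3}).
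\end{equation}
We extract a subsequence along which all these families converge weakly. This defines $u$, $b$ and $Z$.

\subsection{The singular part of the equations}

Let $\eta_\eps=\curl(\rho_\eps u_\eps)$. The curl of the momentum equation reads
\begin{equation}\label{wave}
\partial_t\eta_\eps+\lambda_\eps^{-1}\div(a_\eps u_\eps)=\curl\div G_\eps .
\end{equation}
By the mass equation, the singular term equals $-\partial_t\sigma_\eps$. Thus
\begin{equation}\label{PV}
\eta_\eps(t)-\sigma_\eps(t)=\curl m_{0,\eps}-r_{0,\eps}+\int_0^t\curl\div G_\eps .
\end{equation}
Since $(\eta_\eps)\subset L^\infty_T(H^{-1})$, we infer from \eqref{ub} that $(\sigma_\eps)\subset L^\infty_T(H^{-2})$. A further extraction defines $\sigma$.

\subsection{Strong convergence of the densities}

\begin{prop}\label{p:dens}
One has $\div(a_0u)=0$. For every $1\leq q<+\infty$ and $f\in L^q(\Omega)$,
\[
\|(a_\eps-a_0)f\|_{L^\infty_T(L^q)}+\|(\rho_\eps-\rho_0)f\|_{L^\infty_T(L^q)}\longrightarrow0 .
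\]
\end{prop}

\begin{proof}
Both $a_\eps$ and $a_\eps^2$ are uniformly bounded and transported by $u_\eps$, so their time derivatives are bounded in $L^2_T(H^{-1})$. By the Ascoli-Arzel\`a theorem, they converge in $C^0([0,T];H^{-1}_{\rm loc})$ up to an extraction. The limit of $a_\eps=a_0+\lambda_\eps\sigma_\eps$ is $a_0$; let $g$ be that of $a_\eps^2$. As $u_\eps\rightharpoonup u$ in $L^2_T(H^1)$, we can pass to the limit in both transport equations. So $a_0$ and $g$ are transported by $u$, with initial values $a_0$ and $a_0^2$. This gives $\div(a_0u)=0$ and, by uniqueness, $g=a_0^2$.

Thanks to the $L^\infty$ bounds, both convergences remain uniform in time when tested against a fixed $L^1$ function. Expanding the square, we find that $\sup_{[0,T]}\int(a_\eps-a_0)^2|f|^q\to0$. The claim follows, since $a_\eps-a_0$ is bounded, $|f|^q\dd x$ is a finite measure and $\kappa_\eps\to\kappa$.
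\end{proof}

\section{Convergence}\label{s:conv}

\subsection{The magnetic field, the viscosity and the resistivity}\label{ss:easy}

These terms are handled as in \cite{CF}. We have $(u_\eps\otimes b_\eps)\subset L^{4/3}_T(L^2)$, hence $(\partial_tb_\eps)\subset L^{4/3}_T(H^{-1})$. By the Aubin-Lions lemma, $b_\eps\to b$ in $L^2_T(H^\theta_{\rm loc})$ for $\theta<1$. By Proposition \ref{p:dens}, any continuous function of $\rho_\eps$ converges, boundedly and locally in measure, to the same function of $\rho_0$. Items (1) to (4) of Theorem \ref{thA} follow. So does the convergence of every term in \eqref{PV} and in the induction equation, apart from $\rho_\eps u_\eps\otimes u_\eps$.

\subsection{The convective term: reduction to a single mode}

Let $V$ be the space of real divergence-free fields in $H^1(\Omega)$. We call $e\in V+iV$ a \emph{mode} if there are real numbers $\alpha,\beta$, with $\alpha^2+\beta^2=1$, such that
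\begin{equation}\label{mode}
i\alpha\curl(\rho_0e)+\beta\div(a_0e)=0 .
\end{equation}
A real quadratic form $Q$ on $V$ is extended to $V+iV$ by $Q(e)=Q(\Re e)+Q(\Im e)$.

\begin{prop}\label{p:cc}
Let $Q$ be a weakly sequentially continuous quadratic form on $V$ which vanishes on all modes. Then $\int_IQ\big(u_\eps(t)\big)\dd t\to0$ for every interval $I\subset[0,T]$.
\end{prop}

\begin{proof}
Let $(\zeta_k)$ be a sequence in $\mc D(\Omega)$ which is dense in $H^1$, and set
\[
L_k^{\alpha,\beta}(e)=i\alpha\int_\Omega\rho_0\,e\cdot\nabla^\perp\zeta_k+\beta\int_\Omega a_0\,e\cdot\nabla\zeta_k .
\]
For each $\delta>0$ there is an integer $n$ such that, for all $e\in V+iV$ and all $(\alpha,\beta)$ on the unit circle,
\begin{equation}\label{ehr}
|Q(e)|\leq\delta\|e\|_{H^1}^2+n\sum_{k\leq n}\big|L_k^{\alpha,\beta}(e)\big|^2 .
\end{equation}
Otherwise, we could choose for each $n$ a counterexample $(e_n,\alpha_n,\beta_n)$ with $\|e_n\|_{H^1}=1$. As $Q$ is bounded, $L_k^{\alpha_n,\beta_n}(e_n)\to0$ for every $k$. A weak limit point $e$ of $(e_n)$ would then be a mode with $|Q(e)|\geq\delta$.

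Fix $k$, and let $p_\eps=\int\rho_\eps u_\eps\cdot\nabla^\perp\zeta_k$ and $q_\eps=\int a_\eps u_\eps\cdot\nabla\zeta_k$. The function $p_\eps$ is uniformly bounded, and $p_\eps'+\lambda_\eps^{-1}q_\eps$ is bounded in $L^1(I)$ by \eqref{wave}. So $(\one_Ip_\eps)'+\lambda_\eps^{-1}\one_Iq_\eps$ is a measure on $\R$ of uniformly bounded mass. Denote by a hat the Fourier transform in time, and choose
\[
(\alpha,\beta)=\frac{(\lambda_\eps\tau,1)}{\sqrt{1+\lambda_\eps^2\tau^2}} .
\]
We obtain
\[
\int_\R\big|i\alpha\,\widehat{\one_Ip_\eps}+\beta\,\widehat{\one_Iq_\eps}\big|^2\dd\tau\leq C\int_\R\frac{\lambda_\eps^2\dd\tau}{1+\lambda_\eps^2\tau^2}\leq C\lambda_\eps .
\]
By Proposition \ref{p:dens}, replacing $\rho_\eps$ and $a_\eps$ with $\rho_0$ and $a_0$ changes $p_\eps$ and $q_\eps$ by $o(1)$ in $L^2(I)$. Hence $e_\eps(\tau):=\widehat{\one_Iu_\eps}(\tau)$ satisfies $\int|L_k^{\alpha,\beta}(e_\eps(\tau))|^2\dd\tau\to0$. Plancherel's identity and \eqref{ehr} now give
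\[
\Big|\int_IQ(u_\eps)\dd t\Big|=\frac1{2\pi}\Big|\int_\R Q\big(e_\eps(\tau)\big)\dd\tau\Big|\leq\delta\|u_\eps\|^2_{L^2_T(H^1)}+o(1),
\]
and $\delta$ is arbitrary.
\end{proof}

\subsection{The convective term: geometry of a bounded profile}

For a smooth profile without critical points, any two tangent fields are parallel. The next lemma says what remains of this fact in general. We shall use the elementary identity
\begin{equation}\label{cramer}
(p^\perp\cdot q)\,z=(p^\perp\cdot z)\,q-(q^\perp\cdot z)\,p\qquad\text{for all }p,q,z\in\R^2 .
\end{equation}

\begin{lemma}\label{l:geo}
Let $Y\in H^1$ be such that $g:=Y\cdot\nabla a_0\in L^2$. Then:
\begin{enumerate}[(i)]
\item $\int a_0\div(\varphi Y)=-\int g\,\varphi$ for all $\varphi\in W^{1,4/3}(\Omega)$, in particular for products of two $H^1$ functions;
\item $g=0$ almost everywhere on $P$;
\item if $g=0$ and $X\in\mc T$, then $X^\perp\cdot Y=0$ almost everywhere on $\Omega\setminus P$.
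\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi\in\mc D(\Omega)$, (i) is the definition of $g$. Both sides are continuous on $W^{1,4/3}$, because $W^{1,4/3}\subset L^2$ and $Y\in L^4$.

For (ii), let $f\in H^1$ be carried by $\{a_0=c\}$, and let $\zeta\in\mc D(\Omega)$. As $\nabla f=0$ almost everywhere on $\{f=0\}$, we have $-\int gf\zeta=\int a_0\div(f\zeta Y)=c\int\div(f\zeta Y)=0$. So $gf=0$.

We turn to (iii). By (i), the field $\zeta X/\sqrt{1+|X|^2}$ belongs to $\mc T$ for every $\zeta\in\mc D(\Omega)$, and likewise for $Y$. We may therefore assume that $X$ and $Y$ are bounded and compactly supported. Then $f=(X^\perp\cdot Y)^2$ is a non-negative $H^1$ function with compact support. For $z\in\mc D(\Omega;\R^2)$, identity \eqref{cramer} writes $fz$ as a combination of $X$ and $Y$ with coefficients in $W^{1,4/3}$. Hence $\int a_0\div(fz)=0$, that is, $\nabla(a_0f)=a_0\nabla f$.

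Consider the bounded Borel functions $\Phi$ on $[\inf a_0,\sup a_0]$ for which
\[
\nabla\big(\Phi(a_0)f\big)=\Phi(a_0)\nabla f .
\]
They form a vector space, closed under bounded pointwise limits. This space contains the affine functions. It also contains each $(\,\cdot-c)^+$, as one sees by taking the positive part of the $H^1$ function $(a_0-c)f$. So it contains all bounded Borel functions.

Let $\mathsf n$ be the image under $a_0$ of the Lebesgue measure on $\Supp f$. If $c$ is one of its countably many atoms, then $f\one_{\{a_0=c\}}$ is an $H^1$ function carried by a level set, so it vanishes off $P$. Let $J$ be the set of values which are not atoms. Given $\delta>0$, split $J$ into finitely many Borel sets $J_k$ with $\mathsf n(J_k)\leq\delta$, and put $f_k=\one_{J_k}(a_0)f$. Then
\[
\|\one_J(a_0)f\|_{L^2}^2\leq\delta^{1/2}\sum_k\|f_k\|_{L^4}^2\leq C\delta^{1/2}\sum_k\|f_k\|_{H^1}^2\leq C\delta^{1/2}\|f\|_{H^1}^2 .
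\]
Thus $\one_J(a_0)f=0$, and $f$ vanishes off $P$.
\end{proof}

For $e\in V+iV$, let $R(e)=\Re(e\otimes\bar e)-\frac12|e|^2\,{\rm Id}$. If $\omega_e=\curl e$, then $\div R(e)=\Re(\omega_e\,\bar e^\perp)$.

\begin{prop}\label{p:null}
For every $X\in\mc T$, the quadratic form
\[
Q_X(e)=\int_\Omega\rho_0\,R(e):\nabla X+\Re\int_P\rho_0\,\omega_e\;\bar e^\perp\cdot X
\]
is weakly sequentially continuous and vanishes on all modes.
\end{prop}

\begin{proof}
If $e_n\rightharpoonup e$ in $H^1$, Rellich's theorem gives $R(e_n)\rightharpoonup R(e)$ in $L^2$ and $\omega_{e_n}\bar e_n^\perp\rightharpoonup\omega_e\bar e^\perp$ in $L^{4/3}$. This proves the continuity.

Set $\varphi=\bar e^\perp\cdot X$. The field $R(e)X$ belongs to $W^{1,1}$, and $R(e):\nabla X=\div\big(R(e)X\big)-\Re(\omega_e\varphi)$. Since $\rho_0=1+\kappa a_0$, we get
\begin{equation}\label{QX}
Q_X(e)=\kappa\int_\Omega a_0\div\big(R(e)X\big)-\Re\int_{\Omega\setminus P}\rho_0\,\omega_e\,\varphi .
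\end{equation}
We shall use the two expressions
\begin{equation}\label{RX}
R(e)X=\Re\big((\bar e\cdot X)\,e\big)-\tfrac12|e|^2X=\tfrac12|e|^2X-\Re\big(\varphi\,e^\perp\big).
\end{equation}
Now let $e$ be a mode. As $\curl(\rho_0e)=\rho_0\omega_e-\kappa\,e^\perp\cdot\nabla a_0$, equation \eqref{mode} means that
\begin{equation}\label{w}
w\cdot\nabla a_0=-i\alpha\,\rho_0\,\omega_e,\qquad\text{where}\qquad w:=\beta e-i\alpha\kappa\,e^\perp\in H^1 .
\end{equation}
Lemma \ref{l:geo} therefore applies to the real and imaginary parts of $w$.

Suppose first that $\alpha=0$. Then $\Re e$ and $\Im e$ belong to $\mc T$. The first integral in \eqref{QX} vanishes by the first expression in \eqref{RX} and Lemma \ref{l:geo}(i). The second one vanishes by Lemma \ref{l:geo}(iii).

Suppose now that $\alpha\neq0$, so that $\kappa e^\perp=\frac i\alpha(w-\beta e)$. Writing $e=p+iq$, we have $\Im(\varphi e)=(p^\perp\cdot q)X$ by \eqref{cramer}. The second expression in \eqref{RX} thus gives
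\[
\kappa\,R(e)X=\Big(\frac\kappa2|e|^2-\frac\beta\alpha\,p^\perp\cdot q\Big)X-\Re\Big(\frac i\alpha\,\varphi\,w\Big).
\]
By Lemma \ref{l:geo}(i) and \eqref{w},
\[
\kappa\int_\Omega a_0\div\big(R(e)X\big)=\Re\int_\Omega\frac i\alpha\,\varphi\;w\cdot\nabla a_0=\Re\int_\Omega\rho_0\,\omega_e\,\varphi .
\]
Hence $Q_X(e)=\Re\int_P\rho_0\omega_e\varphi$. This is zero, because $\rho_0\omega_e=0$ on $P$ by \eqref{w} and Lemma \ref{l:geo}(ii).
\end{proof}

\subsection{Conclusion: taking the limit}

Let $\overline R$ be the weak limit of $\rho_\eps R(u_\eps)$ in $L^{4/3}_T(L^2)$, and define
\begin{equation}\label{defF}
F:=\div\overline R-\one_PZ\ \in\ L^{8/7}_T(H^{-1}).
\end{equation}
The tensors $\rho_\eps u_\eps\otimes u_\eps$ and $\rho_\eps R(u_\eps)$ differ by a multiple of the identity, so
\[
\curl\div(\rho_\eps u_\eps\otimes u_\eps)\rightharpoonup\curl(F+\one_PZ).
\]
Together with Subsection \ref{ss:easy} and \eqref{PV}, this gives \eqref{lim} and the initial conditions.

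Let $X\in\mc T$. By Proposition \ref{p:dens}, $(\rho_\eps-\rho_0)\nabla X\to0$ in $L^\infty_T(L^2)$ and $(\rho_\eps-\rho_0)X\to0$ in $L^\infty_T(L^4)$. Also $(R(u_\eps))\subset L^1_T(L^2)$ and $(\omega_\eps u_\eps^\perp)\subset L^1_T(L^{4/3})$. So, for every interval $I\subset[0,T]$, Propositions \ref{p:cc} and \ref{p:null} yield
\[
\int_I\langle F,X\rangle\dd t=-\lim_{\eps\to0}\int_IQ_X(u_\eps)\dd t=0 .
\]
Since $\mc T$ is separable, $F(t)$ annihilates $\mc T$ for almost every $t$; that is, $F(t)\in\mc N$. Theorem \ref{thA} is proved.

\section{Compactness on extremal plateaus}\label{s:plat}

In this section we prove Theorem \ref{thB}. Let $c$ be the value of $a_0$ on $O$. Set $\iota=1$ if $c=\inf a_0$ and $\iota=-1$ otherwise. With $r^*=\sup_\eps\|r_{0,\eps}\|_{L^\infty}$, define
\[
\bar\rho_\eps=1+\kappa_\eps c-\iota\,\eps\,r^*,\qquad s_\eps=\iota\,\frac{\rho_\eps-\bar\rho_\eps}{\eps\,\bar\rho_\eps} .
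\]
Note that $\bar\rho_\eps\to1+\kappa c>0$. The function $s_\eps$ is non-negative at $t=0$, hence at all times. On $O$ it equals $(r^*+\iota\sigma_\eps)/\bar\rho_\eps$. Fix an open set $O'\Subset O$. Testing against a non-negative cut-off and using the bound $(\sigma_\eps)\subset L^\infty_T(H^{-2})$, we find $M$, independent of $\eps$, such that
\begin{equation}\label{mass}
0\leq\eps s_\eps\leq M\qquad\text{and}\qquad\sup_{t\in[0,T]}\int_{O'}s_\eps(t)\leq M .
\end{equation}
Until Subsection \ref{ss:endB} we write $(s,u,\omega,G)$ for $(s_\eps,u_\eps,\omega_\eps,G_\eps/\bar\rho_\eps)$. The mass equation and \eqref{wave} become
\begin{equation}\label{loc}
\partial_ts+\div(su)=0,\qquad\partial_t\curl(u+\iota\eps\,su)+\iota\div(su)=\curl\div G .
\end{equation}
For a subset $\mc C$ of space-time, let
\[
A(\mc C)=\iint_{\mc C}s\,|u|^2,\qquad E(\mc C)=\iint_{\mc C}\big(|u|^4+|\nabla u|^2+|G|^2\big).
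\]
As there is no vacuum, $(u_\eps)\subset L^\infty_T(L^2)\cap L^2_T(H^1)\subset L^4_T(L^4)$. Thus $E(\,]0,T[\,\times\Omega)\leq C$ uniformly in $\eps$. The energy inequality gives no such bound for $A$, and our task is to estimate it on the cylinders $\mc C_r(z)=\,]t-r^2,t+r^2[\,\times B_r(x)$, where $z=(t,x)$.

\subsection{A local estimate}

\begin{prop}\label{p:loc}
There is $C=C(M)$ with the following property. Let $K\geq1$, $r\leq1$ and $\mc C_{2r}(z)\subset\,]0,T[\,\times O'$. If $A(\mc C_{2r}(z))\leq1$ and $E(\mc C_{2r}(z))\leq K^{-8}$, then $A(\mc C_r(z))\leq C/K$.
\end{prop}

\begin{proof}
\textbf{Step 1: scaling.} We regard functions on $\T^2$ as periodic functions on $\R^2$. Replace $s$, $u$ and $G$ by $r^2s$, $ru$ and $r^2G$, evaluated at $z+(r^2t,rx)$, and replace $\eps$ by $\eps/r^2$. This preserves \eqref{loc}, the constant in \eqref{mass}, and the quantities $A$ and $E$. So we may work on $\mc C_2=\mc C_2(0)$, provided that we allow any value $\eps>0$. On $\mc C_2$, the hypotheses and the Cauchy-Schwarz inequality give
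\begin{equation}\label{small}
\|u\|_{L^2(H^1)}+\|G\|_{L^2}\leq CK^{-2},\qquad\|su\|_{L^2(L^1)}\leq C,\qquad\|su\|_{L^2}\leq C\eps^{-1/2}.
\end{equation}
If $\eps\geq K^{-2}$, then $A(\mc C_1)\leq M\eps^{-1}\|u\|_{L^2}^2\leq CK^{-2}$. We may therefore assume that $\ell:=K^2\eps\leq1$.

Fix $\chi\in\mc D(\mc C_{3/2})$ with $0\leq\chi\leq1$ and $\chi=1$ on $\mc C_1$, and put $j=\chi su$. In the rest of the proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the pairing of $L^2(\R\times\R^2)$. We use the Fourier multipliers
\[
\Lambda^2=1-\Delta,\qquad S=e^{\ell\Delta},\qquad\mc H=(\partial_t+K\Lambda^2)^{-1}.
\]

\textbf{Step 2: the current as a superposition of particles.} Let $\phi_y$ be the trajectory of $u$ with $\phi_y(0)=y$. Then
\[
\int_{\R^2}\Big(\int_{-4}^4\one_{B_2}(\phi_y)\,|\phi_y'|^2\dd t\Big)s(0,y)\dd y=A(\mc C_2)\leq1 .
\]
Let $\mathsf m$ be the restriction of $s(0,y)\dd y$ to the labels whose trajectory meets $B_{3/2}$ at some time $|t|<4$. If such a label lies outside $B_2$, its trajectory crosses the annulus $B_2\setminus B_{3/2}$, so the inner integral is at least $1/16$. The total mass of $\mathsf m$ is therefore at most $M+16$.

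Choose $\Xi\in\mc D(B_2;\R^2)$ equal to the identity on $B_{3/2}$. Put $v_y(t)=\chi(t,\phi_y(t))\,\phi_y'(t)$ and $\gamma_y=\Xi\circ\phi_y$, extended to $|t|\geq4$ by zero and by constants respectively. Then
\[
j(t)=\int v_y(t)\,\delta_{\gamma_y(t)}\dd\mathsf m(y),\qquad\int\big(1+\|v_y\|_{L^2}^2+\|\gamma_y'\|_{L^2}^2\big)\dd\mathsf m(y)\leq C .
\]
We apply Lemma \ref{l:BB} with $\Pi=\xi^\perp\otimes\xi$ and with $\Pi=\xi^\perp\otimes\xi^\perp-\xi\otimes\xi$. For real $f$ one has $\langle f,\Lambda^{-2}\mc Hf\rangle=K\|\mc Hf\|^2$, so the conclusions read
\begin{equation}\label{BB}
\big|\langle S\curl j,\Lambda^{-2}\mc HS\div j\rangle\big|\leq\frac CK,\qquad\|\mc HS\curl j\|^2\leq\|\mc HS\div j\|^2+\frac C{K^2}.
\end{equation}

\textbf{Step 3: the vorticity equation.} Let $m=u+\iota\eps su$ and $\eta=\chi\curl m=\chi\omega+\tilde\eta$. By \eqref{small}, $\|\tilde\eta\|_{L^2(H^{-1})}\leq C\sqrt\eps$. The operator $S$ maps $H^{-1}$ to $L^2$, and $L^2$ to $L^\infty$, with norms at most $C\ell^{-1/2}=C/(K\sqrt\eps)$. In particular $\|S\eta\|\leq C/K$. From \eqref{loc},
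\[
\partial_t\eta+\iota\div j=h:=\chi\curl\div G+\partial_t\chi\,\curl m+\iota\,su\cdot\nabla\chi ,
\]
and $\|h\|_{L^2(H^{-2})}\leq C$ by \eqref{small}, since $L^1\subset H^{-2}$. Adding $K\Lambda^2\eta$ to both sides and applying $\mc HS$, we get
\begin{equation}\label{res}
S\eta=-\iota\,\mc HS\div j+\Lambda^2\mc Hg,\qquad\text{with}\qquad g=KS\eta+\Lambda^{-2}Sh,\qquad\|g\|\leq C .
\end{equation}
The norm of $\Lambda^2\mc H$ on $L^2$ is at most $1/K$. So \eqref{res} gives $\|\mc HS\div j\|\leq C/K$, and then \eqref{BB} gives
\[
\|\mc H^*S\curl j\|=\|\mc HS\curl j\|\leq C/K .
\]
Pairing \eqref{res} with $\Lambda^{-2}S\curl j$ and using \eqref{BB} again, we arrive at
\begin{equation}\label{main}
\big|\langle\curl j,\Lambda^{-2}S^2\eta\rangle\big|\leq C/K+\|\mc H^*S\curl j\|\,\|g\|\leq C/K .
\end{equation}

\textbf{Step 4: end of the proof.} Since $\Delta u=\nabla^\perp\omega$, we have $\Lambda^2(\chi u)=-\nabla^\perp(\chi\omega)+f$, with $\|f\|\leq CK^{-2}$. Hence
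\begin{align*}
A(\mc C_1)\leq\langle j,\chi u\rangle={}&\langle\curl j,\Lambda^{-2}S^2\eta\rangle+\langle\curl j,\Lambda^{-2}(1-S^2)(\chi\omega)\rangle\\
&-\langle\curl j,\Lambda^{-2}S^2\tilde\eta\rangle+\langle j,\Lambda^{-2}f\rangle .
\end{align*}
The first term is bounded in \eqref{main}. By \eqref{small}, the other three are bounded respectively by
\[
C\sqrt\ell\,\|j\|\,\|\chi\omega\|\leq\frac CK,\qquad\frac C{\sqrt\ell}\,\|j\|_{L^2(L^1)}\|\tilde\eta\|_{L^2(H^{-1})}\leq\frac CK,\qquad C\|j\|_{L^2(L^1)}\|f\|\leq\frac C{K^2}.
\]
This proves the proposition.
\end{proof}

\subsection{Induction on scales}

We now remove the assumption on $A$.

\begin{lemma}\label{l:iter}
For every $\vartheta>0$ there is $\delta>0$, independent of $\eps$, with the following property. If $r\leq1$, $\mc C_r(z_0)\subset\,]0,T[\,\times O'$ and $E(\mc C_r(z_0))\leq\delta$, then $A(\mc C_{r/4}(z_0))\leq\vartheta$.
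\end{lemma}

\begin{proof}
The cylinders are the balls of the distance ${\rm dist}(z,z')=\max\big(|t-t'|^{1/2},|x-x'|\big)$. For $z\in\mc C_r(z_0)$ let $d(z)=r-{\rm dist}(z,z_0)$, and for $k\geq1$ let
\[
A_k=\sup_{z\in\mc C_r(z_0)}A\big(\mc C_{2^{-k}d(z)}(z)\big).
\]
The cylinder $\mc C_{2^{-k}d(z)}(z)$ is covered by $N$ cylinders of radius $2^{-k-3}d(z)$ whose centres $z'$ lie in it, where $N$ is an absolute constant. These centres satisfy $d(z')\geq d(z)/2$. Hence $A_k\leq NA_{k+2}$.

We may assume that $\vartheta\leq1/N$. By Proposition \ref{p:loc}, we can choose $\delta$ so that $A_k\leq1$ implies $A_{k+1}\leq\vartheta$. Then, for all $k\geq1$,
\[
A_{k+2}\leq\vartheta\quad\Longrightarrow\quad A_k\leq1\quad\Longrightarrow\quad A_{k+1}\leq\vartheta .
\]
For fixed $\eps$ the function $s|u|^2$ is integrable, so $A_k\to0$ as $k\to+\infty$. A descending induction gives $A_2\leq\vartheta$. It remains to take $z=z_0$.
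\end{proof}

\subsection{Compactness of the vorticity}\label{ss:endB}

Let $\zeta\in\mc D(O)$, and choose $O'\supset\Supp\zeta$. By \eqref{mass}, the functions $\psi_\eps(t)=\int s_\eps(t)\,\zeta$ are uniformly bounded. We claim that they form a relatively compact family in $L^2(0,T)$.

Fix $\vartheta>0$ and take $\delta$ from Lemma \ref{l:iter}. Divide $[0,T]$ into equal intervals of length $r^2/8$, with $r\leq1$ so small that $B_r(x)\subset O'$ for all $x\in\Supp\zeta$. Call such an interval $I$ \emph{good} if the concentric open interval $\tilde I$ of length $2r^2$ lies in $]0,T[$ and $E(\tilde I\times\Omega)\leq\delta$. The intervals $\tilde I$ have bounded overlap. So at most $C(1+\delta^{-1})$ intervals are not good, whatever $\eps$ and $r$.

Cover $\Supp\zeta$ by $Cr^{-2}$ balls of radius $r/4$ centred in it. If $I$ is good, Lemma \ref{l:iter} gives $A(I\times\Supp\zeta)\leq C\vartheta r^{-2}$. Therefore
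\[
\int_I|\psi_\eps'|\leq C\int_I\int_{\Supp\zeta}s_\eps|u_\eps|\leq C\big(Mr^2\big)^{1/2}\big(\vartheta r^{-2}\big)^{1/2}\leq C\sqrt\vartheta .
\]
It follows that $\psi_\eps$ lies within $C\sqrt\vartheta+Cr(1+\delta^{-1})^{1/2}$, in $L^2(0,T)$, of a bounded set of step functions on this fixed partition. Choosing first $\vartheta$ and then $r$ small proves the claim.

Consequently $\langle\sigma_\eps,\zeta\rangle$ is relatively compact in $L^2(0,T)$. By \eqref{PV}, $\langle\eta_\eps-\sigma_\eps,\zeta\rangle$ is bounded in $H^1(0,T)$. By Proposition \ref{p:dens}, $\langle\eta_\eps,\zeta\rangle-(1+\kappa c)\langle\omega_\eps,\zeta\rangle\to0$ in $L^2(0,T)$. So $\langle\omega_\eps,\zeta\rangle$ is relatively compact too. Since $\omega_\eps\rightharpoonup\omega$ in $L^2_T(L^2)$, we conclude by density that
\begin{equation}\label{vort}
\int_O(\omega_\eps-\omega)\,\zeta\longrightarrow0\quad\text{in }L^2(0,T),\qquad\text{for all }\zeta\in L^2(O).
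\end{equation}
Multiplication by a function of $\mc D(O)$ is a compact operator from $L^2(O)$ to $H^{-1}$, hence a norm limit of operators of finite rank. So \eqref{vort} implies that $\omega_\eps\to\omega$ in $L^2_T(H^{-1}_{\rm loc}(O))$. As $u_\eps\rightharpoonup u$ in $L^2_T(H^1)$, the product $\omega_\eps u_\eps^\perp$ converges to $\omega u^\perp$ in $\mc D'(\,]0,T[\,\times O)$. With Proposition \ref{p:dens}, this gives $Z=\rho_0\,\omega u^\perp$ on $O$. Theorem \ref{thB} is proved.

\section{Strong convergence and generic profiles}\label{s:strong}

\subsection{Two fluids}

\begin{lemma}\label{l:str}
If \eqref{vort} holds with $\Omega$ in place of $O$, then $u_\eps-U_\eps\to u$ in $L^2_T(L^2_{\rm loc})$.
\end{lemma}

\begin{proof}
On $\R^2$, the fields $\nabla^\perp\zeta$, with $\zeta\in\mc D(\Omega)$, are dense among the divergence-free $L^2$ fields. So $\int(u_\eps-u)\cdot\phi\to0$ in $L^2(0,T)$ for every $\phi\in L^2$. The bound in $L^2_T(H^1)$ and Rellich's theorem then give the result, by approximation with operators of finite rank as above.

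On $\T^2$, the same argument shows that the mean-free part $\tilde u_\eps$ of $u_\eps$ converges strongly in $L^2_T(L^2)$. Testing the momentum equation against fields which are constant in space gives $U_\eps=\int\rho_\eps u_\eps/\int\rho_\eps$. Hence $u_\eps-U_\eps=\tilde u_\eps-\int\rho_\eps\tilde u_\eps/\int\rho_\eps$ converges strongly. Its limit is $u$, because $U_\eps\rightharpoonup0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Property \eqref{vort} holds for $O=\Omega_1$ and for $O=\Omega\setminus\overline{\Omega_1}$. These two sets cover $\Omega$ up to a null set, so Lemma \ref{l:str} applies. The vector $U_\eps$ is bounded and rotates with angular speed $1/\eps$, so both $U_\eps$ and $R(U_\eps)$ tend to $0$ weakly-$*$ in $L^\infty(0,T)$. Expanding $R(u_\eps)$, we find that $\overline R=\rho_0R(u)$. The last assertion now follows from \eqref{defF}.
\end{proof}

\subsection{Rough profiles}

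\begin{proof}[Proof of Theorem \ref{thC}]
(1) Every limit point satisfies $u(t)\in\mc T$ for almost every $t$, so $u=0$. The equation for $b$ is then linear, and it has a unique solution in the energy space, since $\|\curl b\|_{L^2}=\|\nabla b\|_{L^2}$ for divergence-free fields. So the whole family converges.

(2) The mechanism is the absence of $H^1$ modes, as in the relaxation enhancement theorem of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}. Let $e$ be a mode. By \eqref{w} and the hypothesis, $w=0$. Therefore
\[
\beta\,\omega_e=\curl w=0,\qquad i\alpha\kappa\,\omega_e=\div w=0,\qquad\alpha(1+\kappa a_0)\,\omega_e=0,
\]
and so $\omega_e=0$. Proposition \ref{p:cc} thus applies to $Q(e)=|\int\omega_e\zeta|^2$, for any real $\zeta\in L^2(\Omega)$. This gives the hypothesis of Lemma \ref{l:str}.

(3) Let $\mc E_n$ be the set of $a\in\mc B^\theta$ for which there is a field $X$ with
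\[
\|X\|_{H^1}\leq n,\qquad\|X\|_{L^2(B_n)}\geq1,\qquad\|X\cdot\nabla a\|_{L^2}\leq n .
\]
Define $\mc E_n'$ in the same way, with the last condition replaced by $X\cdot\nabla a=0$. These sets are closed, by Rellich's theorem. The hypothesis of (2) fails exactly on $\bigcup\mc E_n$, and that of (1) exactly on $\bigcup\mc E'_n$. By Baire's theorem, it suffices to show that no $a\in C^\infty_b$ is an interior point of $\mc E_n$ if $\theta<1$, or of $\mc E'_n$ if $\theta<2$. For $\theta'>\theta$, the functions
\[
a^k=a+k^{-\theta'}(\cos kx_1+\cos kx_2)
\]
converge to $a$ in $\mc B^\theta$.

Let $\theta<\theta'<1$, and suppose that $a^k\in\mc E_n$ for all large $k$, with associated fields $X^k$. Then $k^{1-\theta'}(X^k_1\sin kx_1+X^k_2\sin kx_2)$ is bounded in $L^2$. Along a subsequence, $X^k\to X$ in $L^2(B_n)$. The Riemann-Lebesgue lemma gives the contradiction
\[
0=\lim_k\int_{B_n}\big|X^k_1\sin kx_1+X^k_2\sin kx_2\big|^2=\frac12\int_{B_n}|X|^2\geq\frac12 .
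\]

Let now $\max(1,\theta)<\theta'<2$, and suppose that $a^k\in\mc E'_n$ for all large $k$. The gradients $\nabla a^k$ are uniformly bounded. Differentiating $X^k\cdot\nabla a^k=0$, we see that $(\nabla^2a^k)X^k$ is bounded in $L^2$. Hence so is $k^{2-\theta'}X_i^k\cos kx_i$ for $i=1,2$, and we reach a contradiction in the same way.
\end{proof}

\appendix

\section{Appendix -- A parabolic estimate of Bourgain-Brezis type}

The stationary inequality of \cite{BB} can be derived from the fact that, in the plane, $\xi_1\xi_2/|\xi|^4$ and $(\xi_1^2-\xi_2^2)/|\xi|^4$ are Fourier transforms of bounded functions. This approach is due to Maz'ya (see \cite{M}), and a similar cancellation underlies Delort's theorem \cite{De}. We adapt it to the heat operator, for currents carried by particles of finite kinetic energy.

For a function $v$ on $\R$, let $v^*$ be its uncentred maximal function, and let
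\[
v^\sharp(t)=\sup_{r>0}\Big|\int_{|t'|>r}\frac{v(t-t')}{t'}\dd t'\Big|
\]
be its maximal Hilbert transform. We need three classical inequalities (see \cite{St}): $\|v^*\|_{L^2}\leq C\|v\|_{L^2}$, $\|v^\sharp\|_{L^2}\leq C\|v\|_{L^2}$, and the Hardy-Littlewood-Sobolev inequality
\begin{equation}\label{HLS}
\iint\frac{|f(t)|\,|g(t')|}{|t-t'|^{1/2}}\dd t\dd t'\leq C\|f\|_{L^{4/3}}\|g\|_{L^{4/3}} .
\end{equation}

\begin{lemma}\label{l:BB}
Let $j\in L^2(\R\times\R^2;\R^2)$ be of the form $j(t)=\int v_y(t)\,\delta_{\gamma_y(t)}\dd\mathsf m(y)$, where $\mathsf m$ is a positive measure, $v_y(t)$ and $\gamma_y(t)$ are measurable in $(t,y)$, and the curves $\gamma_y$ are locally absolutely continuous. Assume that
\[
\int(1+N_y^2)\dd\mathsf m(y)\leq M_0,\qquad\text{where}\qquad N_y=\|v_y\|_{L^2(\R)}+\|\gamma_y'\|_{L^2(\R)} .
\]
Let $\Pi(\xi)$ be a $2\times2$ matrix of real quadratic forms whose average over the unit circle is antisymmetric. Then, for all $K\geq1$ and $\ell>0$,
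\[
\Big|\big\langle j,\ \Pi(D)\,\Lambda^{-2}\,(\partial_t+K\Lambda^2)^{-1}e^{2\ell\Delta}j\big\rangle\Big|\leq\frac{C(M_0,\Pi)}K .
\]
\end{lemma}

\begin{proof}
Write $\Pi(\xi)=|\xi|^2\Pi_0+\Pi_1(\xi)$, where $\Pi_0$ is constant and antisymmetric and the entries of $\Pi_1$ are harmonic. Then
\[
\frac{\Pi(\xi)}{1+|\xi|^2}=\Pi_0+\frac{\Pi_1(\xi)}{|\xi|^2}+O\Big(\frac1{1+|\xi|^2}\Big).
\]
Accordingly, the operator is the space-time convolution with a kernel $\mc K_0+\mc K_1+\mc K_2$. The Fourier transforms in $x$ of the three kernels are the three terms above, multiplied by $\one_{t>0}\,e^{-Kt-(Kt+2\ell)|\xi|^2}$. As $\ell>0$, each kernel is bounded by a multiple of $e^{-K|t|}$, which justifies the uses of Fubini's theorem below.

\textbf{Step 1: the remainder.} We have $\|\mc K_2\|_{L^1(L^\infty)}\leq\frac CK\int(1+|\xi|^2)^{-2}\dd\xi$ and $\|j\|_{L^2(L^1)}\leq\int N_y\dd\mathsf m\leq M_0$. So $\mc K_2$ contributes at most $C/K$.

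\textbf{Step 2: the two singular kernels.} We show that each of the other two contributions equals $\langle j,\mc K*j\rangle$, for a kernel $\mc K$ such that
\begin{equation}\label{ker}
\sup_{x\in\R^2}\Big|\int\mc K(t-t',x)\,v(t')\dd t'\Big|\leq\frac CK\big(v^*+v^\sharp\big)(t),\qquad|\nabla_x\mc K(t,x)|\leq\frac C{(K|t|)^{3/2}} .
\end{equation}
Let $p_h(x)=(4\pi h)^{-1}e^{-|x|^2/(4h)}$. Since $\Pi_1$ is harmonic, the inverse Fourier transform of $\Pi_1(\xi)e^{-h|\xi|^2}$ is $-\Pi_1(x)p_h(x)/(4h^2)$. Hence
\[
\mc K_1(t,x)=-\one_{t>0}\,e^{-Kt}\,\Pi_1(x)\int_{Kt+2\ell}^{+\infty}p_h(x)\,\frac{{\rm d}h}{4h^2}.
\]
This formula gives the gradient bound in \eqref{ker}, and also $|\mc K_1(t,x)|\leq C|x|^2(Kt+|x|^2)^{-2}$ for $t>0$. For each $x$, the last majorant is non-increasing in $t>0$, with integral at most $C/K$. So \eqref{ker} holds for $\mc K=\mc K_1$.

Next, $\mc K_0=\one_{t>0}\,e^{-Kt}p_{Kt+2\ell}(x)\,\Pi_0$. As $\Pi_0$ is antisymmetric and $p_h$ is even, the part of $\mc K_0$ which is even in $t$ does not contribute to $\langle j,\mc K_0*j\rangle$. The odd part is
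\[
\mc K(t,x)=\frac{\beta_x(|t|)}{8\pi K\,t}\,\Pi_0,\qquad\text{where}\qquad\beta_x(r)=e^{-Kr}\cdot\frac{Kr}{Kr+2\ell}\exp\Big(-\frac{|x|^2}{4(Kr+2\ell)}\Big).
\]
The function $\beta_x$ vanishes at $0$. It is the product of a decreasing function and an increasing function with values in $[0,1]$, so $\int_0^\infty|\beta_x'|\leq2$. Writing $\beta_x(|t|)=\int_0^{|t|}\beta_x'$ expresses $\mc K(\cdot,x)$ as a superposition of truncated Hilbert kernels, which gives the first bound in \eqref{ker}. The second one follows from $|\nabla p_h|\leq Ch^{-3/2}$.

\textbf{Step 3: freezing the particles.} For a kernel satisfying \eqref{ker}, we have $\langle j,\mc K*j\rangle=\iint I_{y,z}\dd\mathsf m(y)\dd\mathsf m(z)$, with
\[
I_{y,z}=\iint v_y(t)\cdot\mc K\big(t-t',\gamma_y(t)-\gamma_z(t')\big)\,v_z(t')\dd t\dd t' .
\]
If $\gamma_z(t')$ is replaced by $\gamma_z(t)$, the second argument of $\mc K$ no longer depends on $t'$. By \eqref{ker}, the resulting integral is at most $CN_yN_z/K$ in absolute value. To estimate the error, let $n=(\gamma_z')^*$, so that
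\[
|\gamma_z(t)-\gamma_z(t')|\leq|t-t'|\,n(t)^{1/2}\,n(t')^{1/2}.
\]
By \eqref{ker}, \eqref{HLS} and H\"older's inequality, the error is at most
\[
CK^{-3/2}\,\big\|v_y\,n^{1/2}\big\|_{L^{4/3}}\big\|v_z\,n^{1/2}\big\|_{L^{4/3}}\leq CK^{-3/2}N_yN_z^2 .
\]
Integrating with respect to $\mathsf m\otimes\mathsf m$ completes the proof.
\end{proof}

\end{document}
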